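\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\rank}{rank}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title{An asymptotically sharp classification of Gorenstein $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Stanley's problem on the Hilbert functions of graded Artinian Gorenstein algebras asymptotically, in every socle degree and over every field. We give one explicit inequality for each entry of the $h$-vector. Up to error terms of lower order, these inequalities are necessary and together sufficient.
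\end{abstract}
\maketitle

\section{Introduction}

Let $A=A_0\oplus\cdots\oplus A_e$ be a standard graded Artinian Gorenstein algebra over a field $k$, with $A_e\neq0$. The sequence of the numbers $h_j=\dim_kA_j$ is called a \emph{Gorenstein $h$-vector} of socle degree $e$ and codimension $h_1$. It is a \emph{symmetric sequence}, by which we mean a sequence $(h_0,\dots,h_e)$ of positive integers with $h_0=1$ and $h_j=h_{e-j}$. This paper is concerned with the following problem, which goes back to \cite{St}.

\begin{problem}[Stanley]\label{problem}
Which symmetric sequences are Gorenstein $h$-vectors?
\end{problem}

Stanley gave the answer in codimension at most three, and he found the non-unimodal example $(1,13,12,13,1)$. Harima \cite{Ha} gave the answer for algebras with the weak Lefschetz property, whose $h$-vectors are unimodal. In general, a Gorenstein $h$-vector can have any number of valleys \cite{Bo}; see \cite{HN} for further irregular patterns. Migliore, Nagel and Zanello observed in \cite{MNZ1} that Problem \ref{problem} lacked even a conjectural answer.

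The asymptotic study of the problem, with $e$ fixed and large entries, was also initiated by Stanley. He conjectured that for $e=4$ the least value of $h_2$ is asymptotic to $(6h_1)^{2/3}$. This was proved in \cite{MNZ1}. The work closest to ours is \cite{MNZ2}, which determines the asymptotic least value of every $h_j$ in terms of $h_1$, for all $e$ (see also \cite{BGIZ}). The sequences which attain these values decrease from degree one to the middle.

We determine the asymptotic shape of the whole set of Gorenstein $h$-vectors. For $j\ge1$ and $t\ge0$ put
$$\sigma_j(t)=\frac{\big((j+1)!\,t\big)^{j/(j+1)}}{j!}.$$
For a symmetric sequence $h$ and $1\le j\le e-1$ put
$$B_j(h)=\sigma_j(h_{j+1})+\sigma_{e-j}(h_{j-1}).$$

\begin{theorem}\label{main}
Let $e\ge2$ and $\delta=e^{-3}$. There is a constant $C$, depending only on $e$, such that the following statements hold for every field $k$ and every symmetric sequence $h=(h_0,\dots,h_e)$.
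\begin{enumerate}[\rm (i)]
\item If $h$ is a Gorenstein $h$-vector over $k$, then
$$h_j\ \ge\ B_j(h)-C\,h_j^{1-1/e}\quad\text{for } j=1,\dots,e-1.$$
\item Conversely, $h$ is a Gorenstein $h$-vector over $k$ if
$$h_j\ \ge\ B_j(h)+C\,h_j^{1-\delta}\quad\text{for } j=1,\dots,e-1.$$
\end{enumerate}
\end{theorem}

The main terms in (i) and (ii) coincide, including their constants. In (ii) the sequence $h$ itself is realized, and its entries may have different orders of magnitude. As a consequence, we obtain a necessary and sufficient condition for a family of sequences with growing entries to agree with Gorenstein $h$-vectors up to factors $1+o(1)$ (Corollary \ref{asymptotic}). The theorem does not decide the sequences which satisfy the inequalities in (i) but not those in (ii). In particular, it does not solve Problem \ref{problem} in a fixed codimension.

Part (i) combines duality with Green's restriction theorem, following the method of \cite{MNZ1,MNZ2}. Most of the work lies in part (ii). For each $i\le e/2$ we construct a dual form whose $h$-vector has a peak in degree $i$ and falls on both sides as steeply as (i) allows. These forms are made of tensors attached to the complete bipartite graph $K_{i,e-i}$. Adding them in disjoint variables would lose a constant factor, so we add them in nested sets of variables. The Poincar\'e--Miranda theorem then adjusts the heights of all peaks simultaneously, up to a bounded error. This error is removed by the additivity of $h$-vectors.

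Section 2 deals with additivity and bounded errors. The forms with one peak are constructed and combined in Section 3. Theorem \ref{main} is proved in Section 4, and Section 5 contains its consequences.

Throughout, $e\ge2$ is fixed, $\ell=\lfloor e/2\rfloor$, $\delta=e^{-3}$ and $[N]=\{1,\dots,N\}$. All constants implied by the symbol $O$ depend only on $e$. Background on Gorenstein algebras and inverse systems can be found in \cite{BH,IK}.

\section{Additivity of $h$-vectors}

Let $F$ be a form of degree $e$ in a polynomial ring $S$ over $k$. For $0\le j\le e$, the \emph{catalecticant matrix} $\Cat_j(F)$ has rows indexed by the monomials $u$ of degree $j$ and columns indexed by the monomials $v$ of degree $e-j$. Its $(u,v)$-entry is the coefficient of $uv$ in $F$. We set
$$H_j(F)=\rank\Cat_j(F),\qquad H(F)=(H_1(F),\dots,H_\ell(F))\in\ZZ^\ell .$$
These ranks do not change if we adjoin variables to $S$.

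If $F\ne0$, then $(H_0(F),\dots,H_e(F))$ is a Gorenstein $h$-vector by Macaulay duality. Indeed, let $\lambda\colon S_e\to k$ be the linear map which sends each monomial to its coefficient in $F$. The forms $f\in S_j$, $j\le e$, with $\lambda(fS_{e-j})=0$, together with all forms of degree greater than $e$, span an ideal. The quotient $A$ of $S$ by this ideal has perfect pairings $A_j\times A_{e-j}\to A_e\cong k$, and $\dim_kA_j=H_j(F)$. This argument is valid in every characteristic.

The matrix $\Cat_j(F)$ depends linearly on $F$, and a monomial $u$ of degree $e$ has at most $2^e$ divisors. Hence
\begin{equation}\label{step}
|H_j(F+u)-H_j(F)|\le 2^e .
\end{equation}

Let $\Gamma\subseteq\ZZ^\ell$ be the set of the vectors $H(F)$, where $F$ runs through the forms of degree $e$ over $k$ in any number of variables, including $F=0$. A symmetric sequence $h$ with $(h_1,\dots,h_\ell)\in\Gamma$ is a Gorenstein $h$-vector. The following fact is well known; it corresponds to the connected sum of Gorenstein algebras.

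\begin{lemma}\label{additivity}
The set $\Gamma$ is closed under addition.
\end{lemma}

\begin{proof}
Let $F$ and $G$ be forms in disjoint sets of variables, and let $0<j<e$. Then $\Cat_j(F)$ and $\Cat_j(G)$ are supported on disjoint sets of rows and on disjoint sets of columns. Therefore $H_j(F+G)=H_j(F)+H_j(G)$.
\end{proof}

\begin{proposition}\label{translate}
For every finite set $E\subset\ZZ^\ell$ there is a vector $w\in\ZZ_{\ge0}^\ell$, independent of $k$, such that $w+E\subseteq\Gamma$.
\end{proposition}

\begin{proof}
For $0\le a\le\ell$ let $v_a=H(x^ay^{e-a})$. The $j$-th coordinate of $v_a$ is the number of divisors of $x^ay^{e-a}$ of degree $j$, which is $\min(j,a)+1$. Thus
$$v_a-v_{a-1}=(0,\dots,0,1,\dots,1)\qquad(1\le a\le \ell),$$
with the first $1$ in position $a$. These differences form a basis of $\ZZ^\ell$. So each $z\in E$ can be written as $z^+-z^-$, where $z^+$ and $z^-$ are nonnegative integer combinations of $v_0,\dots,v_\ell$. Put $w=\sum_{z\in E}z^-$. For every $z\in E$, the vector $w+z$ is again such a combination, and it lies in $\Gamma$ by Lemma \ref{additivity}.
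\end{proof}

By Proposition \ref{translate}, it will be enough to realize a fixed translate of $h$ up to a bounded error. For this we use the Poincar\'e--Miranda theorem \cite{Ku}. It says that a continuous map $f\colon\prod_{i=1}^\ell[0,T_i]\to\RR^\ell$ has a zero if, for each $j$, we have $f_j\le0$ on the face $t_j=0$ and $f_j\ge0$ on the face $t_j=T_j$. Let $\|\cdot\|$ denote the maximum norm.

\begin{lemma}\label{Miranda}
Let $T_1,\dots,T_\ell$ be positive integers and $g\in\RR^\ell$. Let $\varphi\colon\prod_{i=1}^\ell\{0,\dots,T_i\}\to\RR^\ell$ be a map whose value changes by at most $D$ in norm when one argument changes by one. Assume that for each $j$,
$$\varphi_j(t)\le g_j\ \text{ if } t_j=0,\qquad \varphi_j(t)\ge g_j\ \text{ if } t_j=T_j.$$
Then $\|\varphi(t)-g\|\le\ell D$ for some $t$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to $\prod_i[0,T_i]$ by multilinear interpolation on each unit cube. The extension is continuous, and the assumed inequalities hold on the whole faces. Hence it takes the value $g$. It follows that $g$ is a convex combination of the values of $\varphi$ at the vertices of a unit cube. Any two of these values differ by at most $\ell D$, so every vertex of that cube has the required property.
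\end{proof}

\section{Construction of forms with prescribed peaks}

It is convenient to write
$$\nu_j(t)=(j!\,t)^{1/j},\qquad\text{so that}\qquad \sigma_j(t)=\frac{\nu_{j+1}(t)^j}{j!}.$$
Asymptotically, $\nu_j(t)$ is the number of variables needed to have $t$ monomials of degree $j$.

Fix $1\le i<e/2$, put $d=e-i$, and let $N\ge1$. We use variables $x_{c,\alpha}$ with $\alpha\in[N]^d$ and $y_{c,\beta}$ with $\beta\in[N]^i$. The positive integer $c$ is called the \emph{color} of the variable. Let $I=\{c_1<\dots<c_i\}$ and $J=\{c'_1<\dots<c'_d\}$ be sets of colors. To a matrix $Z\in[N]^{i\times d}$ with rows $Z_{r\bullet}$ and columns $Z_{\bullet s}$ we attach the squarefree monomial
$$u_{I,J}(Z)=\prod_{r=1}^i x_{c_r,Z_{r\bullet}}\ \prod_{s=1}^d y_{c'_s,Z_{\bullet s}}.$$
Its $x$-part determines $I$ and $Z$, and its $y$-part determines $J$ and $Z$.

A \emph{box} is a set of matrices $\Omega=\prod_{r,s}\Omega_{rs}$ with $\Omega_{rs}\subseteq[N]$. A \emph{box form} is a form
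$$T=\sum_{Z\in\Omega}u_{I,J}(Z),$$
where $\Omega$ is a box. For $P\subseteq[i]$ and $Q\subseteq[d]$, write $u_{I,J}(Z)=u(Z)v(Z)$, where $u(Z)$ is the product of the factors with $r\in P$ or $s\in Q$. Put
$$T_{P,Q}=\sum_{Z\in\Omega}u(Z)\otimes v(Z),$$
where $u\otimes v$ denotes the matrix whose only nonzero entry is a $1$ in position $(u,v)$. Since the $e$ factors of $u_{I,J}(Z)$ are distinct variables,
\begin{equation}\label{split}
\Cat_j(T)=\sum_{|P|+|Q|=j}T_{P,Q}.
\end{equation}

A box form is a graph tensor of $K_{i,d}$, with the entries of $Z$ on the edges (cf.\ \cite{CVZ}). The next lemma is the standard cut bound for tensor networks; see, for example, \cite{CFSSM}.

\begin{lemma}\label{cut}
Let $a=|P|$ and $b=|Q|$. Then $\rank T_{P,Q}\le N^{\kappa}$, where $\kappa=a(d-b)+b(i-a)$.
\end{lemma}

\begin{proof}
Let $P'$ and $Q'$ be the complements of $P$ and $Q$. Fix the $\kappa$ entries of $Z$ in the positions $P\times Q'$ and $P'\times Q$. Then $u(Z)$ depends only on the entries in $P\times Q$, and $v(Z)$ depends only on the entries in $P'\times Q'$. These two groups of entries vary independently because $\Omega$ is a box. So the corresponding part of $T_{P,Q}$ has the form $(\sum u)\otimes(\sum v)$, and its rank is at most one. There are at most $N^\kappa$ such parts.
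\end{proof}

With $j=a+b$, a direct calculation gives two expressions for this exponent:
\begin{align}
\kappa&=jd-b(d-i+2a),\label{left}\\
\kappa&=(e-j)i-(i-a)(e-2j+2a).\label{right}
\end{align}

The $x$-parts and $y$-parts of a single box form miss a positive proportion of the monomials in its variables. To obtain sharp constants we add many box forms with different sets of colors. Their number must stay well below $N$, so that the savings in \eqref{left} and \eqref{right} are not lost.

From now on the variables will be renamed $x_1,x_2,\dots$ and $y_1,y_2,\dots$. If $F$ is a sum of distinct monomials listed in some order, a \emph{truncation} of $F$ is the sum of an initial segment of the list. Both $0$ and $F$ are truncations.

\begin{proposition}\label{peak}
Let $1\le i<e/2$, $d=e-i$, and let $m$ be a positive integer. There are positive integers $n,p$ and an ordered sum $F$ of distinct monomials of bidegree $(i,d)$ in the variables $x_1,\dots,x_n$ and $y_1,\dots,y_p$ with the following properties.
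\begin{enumerate}[\rm (a)]
\item $n\le\nu_i(m)\,(1+O(m^{-\delta}))$ and $p\le\nu_d(m)\,(1+O(m^{-\delta}))$.
\item $F$ has at least $m$ monomials. Their $x$-parts are pairwise distinct, and so are their $y$-parts.
\item If $G$ is a truncation of $F$ and $1\le j<i$, then $\Cat_j(G)=U+W$, where the nonzero rows of $U$ are indexed by monomials in $x_1,\dots,x_n$, and
$$\rank W=O(m^{j/i-\delta}).$$
\item If $G$ is a truncation of $F$ and $i<j\le\ell$, then $\Cat_j(G)=V+V'+W$, where the nonzero columns of $V$ and the nonzero rows of $V'$ are indexed by monomials in $y_1,\dots,y_p$, the matrix $V'$ is zero unless $j=e/2$, and
$$\rank W=O(m^{(e-j)/d-\delta}).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Set
$$N=\big\lfloor m^{1/(id+1/2)}\big\rfloor,\qquad M=\big\lceil m/N^{id}\big\rceil .$$
Then $N^{id+1/2}\le m\le(2N)^{id+1/2}$, and therefore
\begin{equation}\label{MN}
N^{1/2}\le M=O(N^{1/2}),\qquad m\le MN^{id}\le m(1+N^{-1/2}).
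\end{equation}
Since $2d(id+1/2)\le3id^2\le e^3$, we also have
\begin{equation}\label{saving}
N^{-1/2}\le N^{-1/(2d)}=O(m^{-\delta}).
\end{equation}

Put $q=\lceil\nu_i(M)\rceil+i$ and $q'=\lceil\nu_d(M)\rceil+d$. Then $\binom qi\ge(q-i)^i/i!\ge M$, and likewise $\binom{q'}d\ge M$. Choose distinct $i$-subsets $I_1,\dots,I_M$ of $[q]$ and distinct $d$-subsets $J_1,\dots,J_M$ of $[q']$. Define
$$F=\sum_{\mu=1}^M\ \sum_{Z\in[N]^{i\times d}}u_{I_\mu,J_\mu}(Z).$$
We order the monomials first by $\mu$ and then lexicographically by the entries of $Z$. There are $MN^{id}\ge m$ of them. Each of the two parts of a monomial determines $\mu$ and $Z$, which proves (b).

There are $n=qN^d$ variables $x_{c,\alpha}$ with $c\in[q]$, and $p=q'N^i$ variables $y_{c,\beta}$ with $c\in[q']$. We have
$$n\le\nu_i(MN^{id})\Big(1+\frac{i+1}{\nu_i(M)}\Big),\qquad
p\le\nu_d(MN^{id})\Big(1+\frac{d+1}{\nu_d(M)}\Big).$$
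Both $\nu_i(M)$ and $\nu_d(M)$ are at least $M^{1/d}\ge N^{1/(2d)}$. So (a) follows from \eqref{MN} and \eqref{saving}.

The matrices which precede a given matrix lexicographically can be sorted according to the first position where they differ from it. This divides them into at most $id$ boxes. Hence every truncation $G$ is a sum of at most $M+id$ box forms. By \eqref{split} and \eqref{MN}, the matrix $\Cat_j(G)$ is a sum of $O(N^{1/2})$ matrices $T_{P,Q}$.

Let $j<i$. Let $U$ be the sum of those $T_{P,Q}$ with $Q=\emptyset$, and let $W$ be the sum of the others. The nonzero rows of $U$ are indexed by monomials in the $x$-variables. The summands of $W$ have $b\ge1$. Since $d>i$, formula \eqref{left} gives $\kappa\le jd-1$ for them. By Lemma \ref{cut}, the inequality $N^{id}\le m$ and \eqref{saving},
$$\rank W=O(N^{jd-1/2})=O(m^{j/i-\delta}).$$
This proves (c).

Let $i<j\le\ell$. Let $V$ be the sum of those $T_{P,Q}$ with $P=[i]$. If $j=e/2$, let $V'$ be the sum of those with $P=\emptyset$; otherwise let $V'=0$. These matrices have the stated supports. Let $W$ be the sum of the remaining $T_{P,Q}$. For them, both $i-a$ and $e-2j+2a$ are positive. So \eqref{right} gives $\kappa\le(e-j)i-1$, and
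$$\rank W=O(N^{(e-j)i-1/2})=O(m^{(e-j)/d-\delta}).$$
This proves (d).
\end{proof}

We now combine one peak for each degree. All the forms use initial segments of the same two sequences of variables. Because of this, the peaks on one side of a degree $j$ contribute to $H_j$, to leading order, no more than the bound for the nearest one.

\begin{proposition}\label{combine}
Let $h$ be a symmetric sequence with $h_j\ge\sigma_j(h_{j+1})$ for $1\le j\le e-1$. There are nonzero ordered sums $F_1,\dots,F_\ell$ of distinct monomials of degree $e$ with the following property. Let $G=G_1+\dots+G_\ell$, where $G_i$ is a truncation of $F_i$, and let $1\le j\le\ell$.
\begin{enumerate}[\rm (i)]
\item If $G_j=F_j$, then $H_j(G)\ge h_j$.
\item If $G_j=0$, then $H_j(G)\le B_j(h)+O(h_j^{1-\delta})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i<e/2$, let $F_i$, $n_i$, $p_i$ be given by Proposition \ref{peak} with $m=h_i$. If $e=2\ell$, put $n_\ell=\lceil\nu_\ell(h_\ell)\rceil+\ell$ and
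$$F_\ell=\sum_u u^2,$$
where $u$ runs, in any order, through the squarefree monomials of degree $\ell$ in $x_1,\dots,x_{n_\ell}$. There are at least $h_\ell$ such monomials, and $n_\ell$ satisfies the estimate in Proposition \ref{peak}(a). This last form has bidegree $(e,0)$, so the bidegrees of $F_1,\dots,F_\ell$ are pairwise distinct.

(i) Let $j<e/2$. Consider the submatrix of $\Cat_j(G)$ whose rows are the $x$-parts and whose columns are the $y$-parts of the monomials of $F_j$. Its entries are coefficients of monomials of bidegree $(j,e-j)$, so only $G_j=F_j$ contributes to it. By Proposition \ref{peak}(b), it is a permutation matrix of size at least $h_j$.

Let $j=e/2$. Take the rows and columns indexed by the squarefree monomials of degree $\ell$ in $x_1,\dots,x_{n_\ell}$. Only $F_\ell$ contributes to this submatrix. A product of two squarefree monomials is a square only if they are equal, so we get an identity matrix of size at least $h_\ell$.

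(ii) Put $\lambda_r=\nu_r(h_r)$ for $1\le r\le e$. The assumption on $h$ means that
$$\lambda_1\ge\lambda_2\ge\dots\ge\lambda_e.$$
We estimate separately the contributions of the indices $i>j$ and $i<j$.

Let $j<i\le\ell$. Then
$$\frac{\lambda_i^j}{j!}\le\frac{\lambda_{j+1}^j}{j!}=\sigma_j(h_{j+1})\le h_j.$$
In particular $h_i^{j/i}=O(h_j)$, and hence
\begin{equation}\label{errorleft}
h_i^{j/i-\delta}\le\big(h_i^{j/i}\big)^{1-\delta}=O(h_j^{1-\delta}).
\end{equation}
Write $\Cat_j(G_i)=U_i+W_i$ as in Proposition \ref{peak}(c). For $i=e/2$ take $U_i=\Cat_j(G_i)$ and $W_i=0$. By \eqref{errorleft}, $\rank W_i=O(h_j^{1-\delta})$.

Since $\lambda_i\ge h_i^\delta$, we have $n_i+e\le\lambda_i(1+O(h_i^{-\delta}))$. So the number of monomials of degree $j$ in $x_1,\dots,x_{n_i}$ is at most
$$\frac{(n_i+e)^j}{j!}\le\frac{\lambda_i^j}{j!}+O(h_i^{j/i-\delta})\le\sigma_j(h_{j+1})+O(h_j^{1-\delta}).$$
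As $i$ varies, these sets of monomials are nested. The largest of them contains the indices of all nonzero rows of $\sum_{i>j}U_i$. Therefore
\begin{equation}\label{rankU}
\rank\sum_{i>j}U_i\le\sigma_j(h_{j+1})+O(h_j^{1-\delta}).
\end{equation}

Now let $1\le i<j$. By symmetry of $h$ we have $\nu_{e-i}(h_i)=\lambda_{e-i}$ and
$$\frac{\lambda_{e-i}^{e-j}}{(e-j)!}\le\frac{\lambda_{e-j+1}^{e-j}}{(e-j)!}=\sigma_{e-j}(h_{j-1})\le h_j.$$
As in \eqref{errorleft}, this implies $h_i^{(e-j)/(e-i)-\delta}=O(h_j^{1-\delta})$. Write $\Cat_j(G_i)=V_i+V_i'+W_i$ as in Proposition \ref{peak}(d). Again $\rank W_i=O(h_j^{1-\delta})$. The number of monomials of degree $e-j$ in $y_1,\dots,y_{p_i}$ is at most
$$\frac{(p_i+e)^{e-j}}{(e-j)!}\le\frac{\lambda_{e-i}^{e-j}}{(e-j)!}\big(1+O(h_i^{-\delta})\big)\le\sigma_{e-j}(h_{j-1})+O(h_j^{1-\delta}).$$
These sets are nested too, so
\begin{equation}\label{rankV}
\rank\sum_{i<j}V_i\le\sigma_{e-j}(h_{j-1})+O(h_j^{1-\delta}).
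\end{equation}

Since $G_j=0$,
$$\Cat_j(G)=\sum_{i>j}U_i+\sum_{i<j}V_i+\sum_{i<j}V_i'+\sum_{i\ne j}W_i.$$
If $j<e/2$, the third sum is zero, and the assertion follows from \eqref{rankU} and \eqref{rankV}. If $j=e/2$, the first sum is empty. Counting rows instead of columns shows that the third sum also satisfies the bound \eqref{rankV}. In this case $B_j(h)=2\sigma_{e-j}(h_{j-1})$, and the assertion follows again.
\end{proof}

\section{Proof of the main theorem}

For the necessary condition we use Green's restriction theorem \cite[Theorem 1]{Gr}; see also \cite[Theorem 4.2.12]{BH}. Let $R$ be a standard graded algebra over an infinite field, and let $L\in R_1$ be general. Suppose that
$$\dim R_{j+1}=\binom{a_{j+1}}{j+1}+\dots+\binom{a_s}{s},\qquad a_{j+1}>\dots>a_s\ge s\ge1.$$
The theorem states that
$$\dim(R/LR)_{j+1}\le\binom{a_{j+1}-1}{j+1}+\dots+\binom{a_s-1}{s}.$$

\begin{lemma}\label{Green}
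Let $R$ and $L$ be as above and $1\le j\le e-1$. If multiplication by $L$ from $R_j$ to $R_{j+1}$ has rank at most $r$, then
$$\sigma_j(\dim R_{j+1})\le r+O\big((r+1)^{1-1/j}\big).$$
In particular, this holds with $r=\dim R_j$.
\end{lemma}

\begin{proof}
We may assume that $t=\dim R_{j+1}>0$. Put $a=a_{j+1}$. Green's theorem and Pascal's rule give
$$r\ge\binom{a-1}{j}\ge\frac{(a-j)^j}{j!}.$$
On the other hand, $t<\binom{a+1}{j+1}\le(a+1)^{j+1}/(j+1)!$. Thus
$$\nu_{j+1}(t)\le a+1\le\nu_j(r)+j+1.$$
It remains to take $j$-th powers and divide by $j!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $h$ be the $h$-vector of a Gorenstein algebra $A$. A field extension preserves the Hilbert function and the perfect pairings $A_j\times A_{e-j}\to A_e$, so we may assume that $k$ is infinite. Let $L\in A_1$ be general, and let $r\le h_j$ be the rank of $L\colon A_j\to A_{j+1}$. By Lemma \ref{Green},
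\begin{equation}\label{first}
\sigma_j(h_{j+1})\le r+O(h_j^{1-1/e}).
\end{equation}

Put $R=A/LA$. The map $L\colon A_{e-j-1}\to A_{e-j}$ is dual to $L\colon A_j\to A_{j+1}$, so it also has rank $r$. Hence $\dim R_{e-j}=h_j-r$. Lemma \ref{Green}, applied to $R$ in degree $e-j$, gives
$$\sigma_{e-j}(\dim R_{e-j+1})\le h_j-r+O(h_j^{1-1/e}).$$
Moreover $h_{j-1}=h_{e-j+1}\le\dim R_{e-j+1}+h_j$. The function $\sigma_{e-j}$ is increasing and subadditive, and $\sigma_{e-j}(h_j)=O(h_j^{1-1/e})$. Therefore
\begin{equation}\label{second}
\sigma_{e-j}(h_{j-1})\le h_j-r+O(h_j^{1-1/e}).
\end{equation}
Adding \eqref{first} and \eqref{second}, we get (i).

(ii) Let $E=\{z\in\ZZ^\ell:\ \|z\|\le\ell2^e\}$, and choose $w$ for this set by Proposition \ref{translate}. Let $C_1>0$ be the constant implied in Proposition \ref{combine}(ii). Both $w$ and $C_1$ depend only on $e$. We show that any $C\ge C_1+\|w\|$ works.

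Assume that $h$ satisfies the inequalities in (ii). Then $h_j\ge\sigma_j(h_{j+1})$ for all $j$, so Proposition \ref{combine} provides forms $F_1,\dots,F_\ell$. Let $T_i$ be the number of monomials of $F_i$, and let $F_i^{(s)}$ be the sum of the first $s$ of them. Define
$$\varphi(t_1,\dots,t_\ell)=H\big(F_1^{(t_1)}+\dots+F_\ell^{(t_\ell)}\big),\qquad g=(h_1,\dots,h_\ell)-w.$$
If $t_j=T_j$, then $\varphi_j(t)\ge h_j\ge g_j$. If $t_j=0$, then
$$\varphi_j(t)\le B_j(h)+C_1h_j^{1-\delta}\le h_j-(C-C_1)h_j^{1-\delta}\le g_j.$$
By \eqref{step}, Lemma \ref{Miranda} applies with $D=2^e$. So there is a point $t$ such that $z=g-\varphi(t)$ belongs to $E$. Now
$$(h_1,\dots,h_\ell)=\varphi(t)+(w+z),$$
and both summands lie in $\Gamma$. By Lemma \ref{additivity} their sum lies in $\Gamma$. Hence $h$ is a Gorenstein $h$-vector over $k$.
\end{proof}

\section{Consequences}

By a \emph{growing family} we mean a family $h(n)$, $n\ge1$, of symmetric sequences such that $h_j(n)\to\infty$ for $1\le j\le e-1$. We call it \emph{asymptotically Gorenstein} if there are Gorenstein $h$-vectors $g(n)$ over $k$ with $g_j(n)/h_j(n)\to1$ for all $j$. Theorem \ref{main} yields a complete answer to the asymptotic form of Problem \ref{problem}.

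\begin{corollary}\label{asymptotic}
A growing family $h(n)$ is asymptotically Gorenstein if and only if
$$\limsup_{n\to\infty}\ \frac{\sigma_j(h_{j+1}(n))+\sigma_{e-j}(h_{j-1}(n))}{h_j(n)}\le1\quad\text{for } j=1,\dots,\ell.$$
In particular, this property does not depend on the field.
\end{corollary}

\begin{proof}
Since $B_j=B_{e-j}$, the condition for $j\le\ell$ is equivalent to the condition for all $j\le e-1$. If $g(n)$ is as in the definition, then $B_j(g(n))/B_j(h(n))\to1$. So the condition is necessary by Theorem \ref{main}(i).

Conversely, assume the condition and fix $\varepsilon>0$. Let $g(n)$ be the symmetric sequence with $g_j(n)=\lceil(1+\varepsilon)h_j(n)\rceil$ for $1\le j\le e-1$. The functions $\sigma_1,\dots,\sigma_{e-1}$ are homogeneous of degrees at most $1-1/e$. Hence
$$\limsup_{n\to\infty}\frac{B_j(g(n))}{g_j(n)}\le(1+\varepsilon)^{-1/e}<1.$$
By Theorem \ref{main}(ii), $g(n)$ is a Gorenstein $h$-vector for all large $n$. Letting $\varepsilon$ tend to zero sufficiently slowly with $n$ completes the proof.
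\end{proof}

For $e=4$ and $j=2$ the numerator in Corollary \ref{asymptotic} is $(6h_1)^{2/3}$, the value in Stanley's conjecture. From socle degree six on, a valley can lie between two unrelated peaks, and then both summands matter.

\begin{example}
Let $e=6$ and $\alpha,\beta,\gamma>0$. There are Gorenstein $h$-vectors with
$$h_1\sim\alpha n^5,\qquad h_2\sim\beta n^4,\qquad h_3\sim\gamma n^6$$
if and only if
$$\beta\ \ge\ \frac{(6\gamma)^{2/3}}{2}+\frac{(120\alpha)^{4/5}}{24}.$$
This is the condition of Corollary \ref{asymptotic} for $j=2$. For $j=1,3$ the quotients tend to zero. Macaulay's growth bound only shows that $\beta$ is at least the first summand, and \cite[Theorem 2.4]{MNZ2} only shows that it is at least the second.
\end{example}

The next consequence says that an $h$-vector can grow like the Hilbert function of a polynomial ring up to any degree $i<e/2$, and then fall at the fastest possible rate.

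\begin{corollary}\label{steep}
Let $1\le i<e/2$, and put $\mu=\big((e-i)!\,n^i/i!\big)^{1/(e-i)}$. There are Gorenstein $h$-vectors $h(n)$ such that, as $n\to\infty$,
$$h_j(n)\sim\begin{cases}
n^j/j!&\text{if } j\le i,\\
\mu^{e-j}/(e-j)!&\text{if } i\le j<e/2,\\
2\mu^{j}/j!&\text{if } j=e/2.
\end{cases}$$
Among families of Gorenstein $h$-vectors with $h_i\sim n^i/i!$, these values are asymptotically the least possible for $1\le j\le\ell$.
\end{corollary}

\begin{proof}
Round the displayed values up to get a growing family $h$. For $j<i$ we have $\sigma_j(h_{j+1})\sim h_j$, and for $i<j<e/2$ we have $\sigma_{e-j}(h_{j-1})\sim h_j$. In both cases the other neighbor of $h_j$ is $O(h_j)$, so it contributes $o(h_j)$ to $B_j(h)$. For $j=i$ both neighbors are $O(h_j)$. For $j=e/2$ we have $B_j(h)=2\sigma_j(h_{j-1})\sim h_j$. Thus Corollary \ref{asymptotic} applies. The minimality follows from Theorem \ref{main}(i) by induction on $|j-i|$.
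\end{proof}

The case $i=1$ of Corollary \ref{steep} is \cite[Theorem 3.6]{MNZ2}.

Zanello \cite{Za} conjectured that if two Gorenstein $h$-vectors differ only in degrees $i$ and $e-i$, then every symmetric sequence between them is a Gorenstein $h$-vector. This statement holds asymptotically.

\begin{corollary}
Let $f(n)\le h(n)\le g(n)$ be growing families which agree outside degrees $i$ and $e-i$, where $1\le i\le\ell$. If $f(n)$ and $g(n)$ are asymptotically Gorenstein, then so is $h(n)$.
\end{corollary}

\begin{proof}
For $1\le j\le\ell$ with $j\ne i$, we have $B_j(h)\le B_j(g)\le(1+o(1))g_j=(1+o(1))h_j$. Each of $h_{i-1}$ and $h_{i+1}$ equals either the corresponding entry of $f$ or $h_i$. Hence $B_i(h)\le B_i(f)+o(h_i)\le(1+o(1))h_i$. The assertion follows from Corollary \ref{asymptotic}.
\end{proof}

The error term in Theorem \ref{main}(i) cannot be omitted. Stanley's construction \cite[Example 4.3]{St} gives the Gorenstein $h$-vectors $(1,r,m(m+1),r,1)$ with $r=m+\binom{m+2}{3}$. Here $6r\ge(m+1)^3$, so $B_2(h)-h_2\ge m+1>h_2^{1/2}$. The exponent $\delta=e^{-3}$ in part (ii) has not been optimized, and we do not know the best exponents in either part of the theorem.

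\begin{thebibliography}{99}

\bibitem{BGIZ} L. Bezerra, R. Gondim, G. Ilardi and G. Zappal\`a, \emph{On minimal Gorenstein Hilbert function}, arXiv:2206.05572.

\bibitem{Bo} M. Boij, \emph{Graded Gorenstein Artin algebras whose Hilbert functions have a large number of valleys}, Comm. Algebra 23 (1995), 97--103.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CVZ} M. Christandl, P. Vrana and J. Zuiddam, \emph{Asymptotic tensor rank of graph tensors: beyond matrix multiplication}, Comput. Complexity 28 (2019), 57--111.

\bibitem{CFSSM} S. X. Cui, M. H. Freedman, O. Sattath, R. Stong and G. Minton, \emph{Quantum max-flow/min-cut}, J. Math. Phys. 57 (2016), 062206.

\bibitem{Gr} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic curves and projective geometry (Trento, 1988), Lecture Notes in Math. 1389, Springer, 1989, 76--86.

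\bibitem{Ha} T. Harima, \emph{Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc. 123 (1995), 3631--3638.

\bibitem{HN} T. Holleben and L. Nicklasson, \emph{Roller Coaster Gorenstein algebras and Koszul algebras failing the weak Lefschetz property}, arXiv:2502.00155.

\bibitem{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{Ku} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly 104 (1997), 545--550.

\bibitem{MNZ1} J. Migliore, U. Nagel and F. Zanello, \emph{On the degree two entry of a Gorenstein $h$-vector and a conjecture of Stanley}, Proc. Amer. Math. Soc. 136 (2008), 2755--2762.

\bibitem{MNZ2} J. Migliore, U. Nagel and F. Zanello, \emph{Bounds and asymptotic minimal growth for Gorenstein Hilbert functions}, J. Algebra 321 (2009), 1510--1521.

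\bibitem{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\bibitem{Za} F. Zanello, \emph{Interval Conjectures for level Hilbert functions}, J. Algebra 321 (2009), 2705--2715.

\end{thebibliography}

\end{document}
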